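# Sharp logarithmic factors for unique and robust image recovery by total variation minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Total variation (TV) minimization recovers an $N\times N$ image with a nearly $s$-sparse gradient from undersampled measurements. Needell and Ward proved that order $s\log(N^2/s)$ measurements give an error bound that is optimal up to a factor $\log(N^2/s)$, and they conjectured that this factor can be removed. We disprove the conjecture and determine the true factor. When $s$ is at least polylogarithmic, every mildly normalized measurement matrix of this size loses a factor $\log^{1/4}(N^2/s)$ with every decoder, and TV minimization with a suitable matrix loses no more. To remove the factor, order $s\log^{3/2}(N^2/s)$ measurements are necessary and sufficient. The same number is the threshold for exact recovery from Gaussian measurements. The noiseless lower bound uses a dual certificate.

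## 1 Introduction

TV minimization is the best-known $\ell_1$-analysis model and has been part of compressed sensing from the start [3]. Two questions are asked of it: how many measurements make the solution exact, and how many make it robust to noise and to inexact sparsity?

For $\ell_1$-synthesis minimization in $\mathbb R^n$, both answers are of order $s\log(en/s)$ [10]. For images, the known answers carry additional logarithms. Needell and Ward [2] constructed $m\asymp s\log(N^2/s)$ measurements for which TV minimization returns an image $\hat x$ with
$$\|\hat x-x^*\|_2\le F\Big(\frac{E_s(x^*)}{\sqrt s}+\delta\Big),\qquad F\asymp\log(N^2/s). \tag{1}$$
Here $E_s(x^*)$ is the $\ell_1$ error of the best $s$-term approximation of $\nabla x^*$, and $\delta$ is the noise level. They conjectured that the logarithm in $F$ is an artifact of their proof. Their construction measures the gradient separately, and they expected that this could be dropped as well.

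Zhang, Yan and Yin [1] showed that a bounded dual certificate, together with an injectivity condition, is necessary as well as sufficient for unique $\ell_1$-analysis recovery of a given signal. They also showed that the certificate controls the effect of noise. We use a certificate of this kind in our noiseless lower bound (Section 8). We prove three results:

- every normalized matrix and every decoder must lose a factor $\log^{1/4}(N^2/s)$ when $m\asymp s\log(N^2/s)$, so the conjecture is false;
- TV minimization attains this factor, and it attains $F=O(1)$ when $m\asymp s\log^{3/2}(N^2/s)$;
- with fewer Gaussian measurements than that, TV minimization fails even without noise, so the separate gradient measurements cannot be dropped.

The first result is the main one.

Section 2 sets up the problem and Section 3 states the results. Section 4 compares them with earlier work, and Section 5 verifies the normalization for the usual matrices. Sections 6–8 contain the proofs.

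## 2 Problem Formulation and Contributions

### 2.1 Notation

Let $N$ be a power of two. Images are vectors in $\mathbb R^{N\times N}$, and $\nabla x$ lists the differences of $x$ across the $2N(N-1)$ edges of the grid. We write
$$\|x\|_{TV}=\|\nabla x\|_1,\qquad E_s(x)=\min_{|I|\le s}\|(\nabla x)_{I^c}\|_1,\qquad \Lambda_k=\log(eN^2/k),$$
and we use the bound $\|\nabla x\|_2\le\sqrt8\,\|x\|_2$.

For a finite set $S\subset\mathbb Z^2$, $\partial S$ is its edge boundary in $\mathbb Z^2$. It satisfies $|\partial S|\ge4\sqrt{|S|}$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. A *Gaussian matrix* with $m$ rows has independent $\mathcal N(0,1/m)$ entries.

### 2.2 Problem formulations

We observe $b=\Phi x^*+w$, where $\Phi$ has $m\le N^2$ rows and $\|w\|_2\le\delta$. The TV model is
$$\operatorname*{minimize}_x\ \|x\|_{TV}\quad\text{subject to}\quad\|\Phi x-b\|_2\le\delta. \tag{2}$$
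A *decoder* is any map $(b,\delta)\mapsto\hat x$. It is *$(s,K,\gamma)$-robust* if
$$\|\hat x-x^*\|_2\le\gamma E_s(x^*)+K\delta\qquad\text{for all admissible }x^*,\ w,\ \delta. \tag{3}$$
It has *loss factor* $F$ if (3) holds with $\gamma=F/\sqrt s$ and $K=F$, as in (1).

### 2.3 Geometry

The following picture is informal and is not used in the proofs.

Perturb a straight edge by triangular wiggles of slope $L^{-1/2}$ at each of $L\approx\log N$ scales. The slopes add in squares, so the edge keeps bounded length for any choice of signs. A single wiggle is a thin triangle, and its $\ell_2$ norm is about $L^{-1/4}$ times its total variation.

By biasing the signs at all scales together, one can imitate the measurements of about $k=m/L^2$ such triangles, while changing the image very little in $\ell_2$. Subtracting the imitation from the triangles gives an image that $\Phi$ barely sees. Its ratio of $\ell_2$ norm to total variation is about $L^{-1/4}/\sqrt k=L^{3/4}/\sqrt m$.

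The difficulty is that the signs at coarse scales decide where the fine triangles lie, and $\Phi$ may exploit this dependence. We therefore select the triangles one at a time, each from the current law of the edge.

## 3 Main Condition and Results

### 3.1 Main Condition

**Condition 1** (with parameters $K,\gamma$). For every image $f$ with $\|f\|_2\le1$, there are $y$ and $\beta$ such that
$$f=\nabla^Ty+\Phi^T\beta,\qquad\|y\|_\infty\le\gamma,\qquad\|\beta\|_2\le K.$$

In words, every unit image is a combination of the measurement vectors plus the divergence of a small flow. This resembles the condition in [1]. Like that condition, it is both necessary and sufficient.

**Proposition 1.**

1. Condition 1 is equivalent to
$$\|h\|_2\le\gamma\|h\|_{TV}+K\|\Phi h\|_2\qquad\text{for all }h. \tag{4}$$
2. If some decoder is $(s,K,\gamma)$-robust, then Condition 1 holds with parameters $2K,\gamma$.
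3. If Condition 1 holds with $\gamma\le1/(12\sqrt s)$, then (2) is $(s,4K,4\gamma)$-robust.

*Proof.* 1. The right side of (4) is the support function of the compact convex set $\{\nabla^Ty+\Phi^T\beta:\|y\|_\infty\le\gamma,\ \|\beta\|_2\le K\}$. The left side is the support function of the unit ball.

2. Put $\delta=\|\Phi h\|_2$. The data $b=0$ are consistent with both $x^*=0$ and $x^*=h$. Adding the two instances of (3) gives $\|h\|_2\le\gamma\|h\|_{TV}+2K\delta$.

3. Let $h=\hat x-x^*$, and let $I$ index the $s$ largest entries of $\nabla x^*$ in absolute value. Feasibility and minimality give
$$\|\Phi h\|_2\le2\delta,\qquad\|(\nabla h)_{I^c}\|_1\le\|(\nabla h)_I\|_1+2E_s(x^*). \tag{5}$$
Hence $\|h\|_{TV}\le6\sqrt s\|h\|_2+2E_s(x^*)$. Substitute this into (4). ∎

### 3.2 Main Results

A noise level is meaningful only relative to the size of $\Phi$, since scaling $\Phi$ up makes any noise negligible. We fix the scale as follows.

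**Assumption 1.** $\|\Phi h\|_2\le\|h\|_2+\Lambda_m^{-5}\|h\|_{TV}$ for all $h$.

This is only an upper bound, and it involves no randomness. Section 5 shows that, up to a constant factor, it follows from the upper half of the restricted isometry property (RIP).

**Theorem 1 (Lower bound for all matrices and decoders).** Let $\Lambda_m\ge C$ and $m\ge\Lambda_m^2$, and let $\Phi$ satisfy Assumption 1. If Condition 1 holds with $K\le\Lambda_m^2$, then
$$\gamma\ge c\,\frac{\Lambda_m^{3/4}}{\sqrt m}.$$
The same bound therefore holds for every $(s,K,\gamma)$-robust decoder with $K\le\Lambda_m^2/2$.

**Theorem 2 (Robustness).** Let $\Phi$ be Gaussian with $200\le m\le N^2$ rows. With probability at least $1-Ce^{-cm}$, Condition 1 holds with $K=2$ and $\gamma=C\Lambda_m^{3/4}/\sqrt m$, and the following statements hold.

1. If $m\ge Cs\Lambda_s^{3/2}$, then for all $x^*$ and $w$, every solution of (2) satisfies $\|\hat x-x^*\|_2\le E_s(x^*)/\sqrt s+8\delta$.
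2. If $m\ge Cs\Lambda_s$ and $m$ Gaussian measurements of $\nabla x^*$ are appended, then (2) has loss factor at most $C\max\{1,(s\Lambda_s^{3/2}/m)^{1/2}\}$.

Together, the two theorems determine the optimal loss factor.

**Corollary 1.** Let $\Lambda_s\ge C$, $s\ge\Lambda_s^{12}$ and $Cs\Lambda_s\le m\le s\Lambda_s^{3/2}$. Among all $m$-row matrices satisfying Assumption 1 and all decoders, the smallest loss factor is
$$F\asymp\Big(\frac{s\log^{3/2}(eN^2/s)}{m}\Big)^{1/2}.$$
In particular, $F\asymp\log^{1/4}(N^2/s)$ when $m\asymp s\log(N^2/s)$. A bounded loss factor requires $m\gtrsim s\log^{3/2}(N^2/s)$, and this many measurements suffice.

For Gaussian matrices, the same threshold appears without noise.

**Theorem 3 (Uniqueness).** Let $\Lambda_s\ge C$, and let $\Phi$ be Gaussian with $m\le cs\Lambda_s^{3/2}$ rows. Fix $x^*\ne0$ with $\|x^*\|_{TV}\ge\sqrt s\|x^*\|_2$. With probability at least $1-3e^{-m/2}$, $x^*$ is not a solution of (2) with $w=0$ and $\delta=0$.

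**Remark 1.** For $s\ge4$, the indicator of $\lfloor s/4\rfloor$ pairwise nonadjacent interior pixels satisfies the hypothesis of Theorem 3 and has an $s$-sparse gradient. By Theorem 2, exact recovery of all images with $s$-sparse gradient from Gaussian measurements therefore takes $m\asymp s\log^{3/2}(eN^2/s)$.

**Remark 2.** Theorem 1 concerns the noise-robust guarantee (1), which is the form in which the conjecture was posed. It does not settle the noiseless problem for matrices that violate Assumption 1. That problem, which asks for the Gelfand widths of the TV ball, remains open here. Corollary 1 also leaves out $s<\Lambda_s^{12}$, whereas Theorems 2 and 3 cover that range.

## 4 Related Works

### 4.1 Previous Uniqueness Results

Cai and Xu [4] proved that order $s\log^3N$ Gaussian measurements suffice for two-dimensional TV minimization; see also the survey [12]. Hütter and Rigollet [5] bounded the pseudo-inverse of $\nabla$. Their estimate shows that the least-squares flow whose divergence is white noise has sup-norm $O(\log N)$. The standard Gaussian width argument [9,15] then gives the exponent $2$.

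To our knowledge, the only lower bound previously available is the general one, with exponent $1$ [10]. Theorems 2 and 3 close this gap at $3/2$. The gain comes from using the flow of least sup-norm. Paper [1] makes the same choice of certificate in place of a pseudo-inverse formula.

### 4.2 Previous Robustness Results

Besides (1), Needell and Ward [2] obtained a bounded loss factor when $\Phi$ has the RIP of order $s\log^3N$ in the Haar basis. Poon [13] proved bounds for Fourier measurements, again with logarithmic factors. We know of no earlier result showing that any such factor is necessary.

Theorem 1 applies to the operator of [2] with Gaussian blocks, so the factor in (1) cannot be removed. Moreover, a Gaussian matrix with order $s\Lambda_s$ rows has the Haar RIP of order $2s$. Theorem 3 therefore shows that this property alone does not give exact recovery.

### 4.3 Origins of the Tools

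The exponent $3/4$ and the multiscale wiggles come from the grid matching theorem of Leighton and Shor [7]; see Talagrand [8]. Theorems 2 and 3 are short deductions from the following lattice version.

**Theorem A** (Ding and Wirth [6]). Let $(g_i)_{i\in\mathbb Z^2}$ be independent standard normal variables. Let $Y_n$ be the maximum of $\sum_{i\in S}g_i/|\partial S|$ over connected sets $S\subset[-n,n]^2$ that contain the origin. Then $\mathbb EY_n\asymp(\log n)^{3/4}$ for $n\ge2$.

Theorem 1 does not use Theorem A, because it has no independence to work with. Its proof combines the wiggles with three familiar devices:

- the linear description of randomized strategies on a tree [14];
- the trace argument behind the Welch bound [16];
- a signed walk controlled by a potential, as in discrepancy theory [17].

Proposition 1 follows the usual link between decoders and null space inequalities [11].

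## 5 Verifying the Assumption

For an $n\times n$ block $Q$ of pixels, $\|h\|_{TV(Q)}$ counts only the edges inside $Q$, and $\bar h_Q$ is the mean of $h$ on $Q$.

**Lemma 1.** On $Q$, every $h$ can be written as a constant plus $\sum_ic_i1_{S_i}$, where $S_i\subset Q$ and $\sum_i|c_i||\partial S_i|\le9\|h\|_{TV(Q)}$. Consequently
$$\|h-\bar h_Q\|_{\ell_2(Q)}\le\tfrac94\|h\|_{TV(Q)}.$$

*Proof.* Expand $h$ into level sets above and below a median. Each such set has $|S|\le n^2/2$, and the coarea formula gives $\sum_i|c_i|\|1_{S_i}\|_{TV(Q)}=\|h\|_{TV(Q)}$. It remains to show that at most $8\|1_S\|_{TV(Q)}$ edges of $\partial S$ leave $Q$.

Suppose first that $S$ contains no full row or column. Then each row or column that meets $S$ has an inner boundary edge and at most two outer ones.

Suppose next that $S$ contains a full row. At most $n/2$ columns are full, so there are at least $n/2$ inner boundary edges, against at most $4n$ outer ones. A full column is treated in the same way.

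The last claim follows from $\|1_S\|_2\le|\partial S|/4$. ∎

**Proposition 2.** Let $\|Bz\|_2\le2\|z\|_2$ for all $s$-sparse $z$, and let $\mathcal H$ be the orthonormal Haar transform. If $\Phi=B\nabla$ or $\Phi=B\mathcal H$, then
$$\|\Phi h\|_2\le C\big(\|h\|_2+\Lambda_s\|h\|_{TV}/\sqrt s\big).$$
Hence, if $m\ge s\ge\Lambda_s^{12}$, any $m$-row stack of boundedly many such operators satisfies Assumption 1 after division by a constant.

*Proof.* Splitting $z$ into blocks of $s$ entries of decreasing size gives $\|Bz\|_2\le2(\|z\|_2+\|z\|_1/\sqrt s)$. This settles the case $B\nabla$.

For $B\mathcal H$, treat the $4^j\in(s/4,s]$ coarsest coefficients as one sparse vector. There are at most $C\Lambda_s$ finer levels. By Lemma 1, the coefficients of each level have $\ell_1$ norm at most $C\|h\|_{TV}$.

Finally, $\Lambda_s/\sqrt s\le\Lambda_s^{-5}\le\Lambda_m^{-5}$. ∎

Consider a Gaussian matrix with at least $Cs\Lambda_s$ rows, applied to the image, to a fixed subset of its pixels, or to its gradient. The usual union bound [10, Ch. 9] shows that with high probability it has one of the two forms above. This covers the operator of [2] with Gaussian blocks and the operators in Theorem 2. Dividing $\Phi$ by a constant only multiplies $K$ by that constant.

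## 6 Proof of Theorem 1

Write $\Lambda=\Lambda_m$, which is large. We may take $K=\Lambda^2$. Put
$$\theta=\Lambda^{-5},\quad L=\Big\lfloor\tfrac14\log_{16}\frac{N^2}{m}\Big\rfloor,\quad\epsilon=L^{-1/2},\quad n=16^L,\quad n_j=4^{-j}n .$$
Then $c\Lambda\le L\le\Lambda$, $n$ divides $N$, and $n\le(N^2/m)^{1/4}$.

### 6.1 Random edges

Cut the grid into horizontal strips of height $n$. A *site* consists of the $n$ pixels that one column has in one strip, so there are $N^2/n$ sites. Number the pixels of a site by $i=-n/2,\dots,n/2-1$.

Let $\chi(a)=\min\{1,\max\{0,a\}\}$. For a site $p$ and $|a|\le n/4$, let $U_p(a)$ be the image that equals $\chi(a-i)-\chi(-i)$ at pixel $i$ of $p$ and vanishes elsewhere. Its entries lie in $[-1,1]$, and $U_p(0)=0$. Moreover,
$$\|U_p(a)-U_p(a')\|_1=|a-a'|,\quad\text{and }U_p(a)-U_p(a')\text{ has vertical variation at most }2. \tag{6}$$

For $0\le j<L$, cut each strip into consecutive *level-$j$ intervals* of $n_j$ sites, and let $I_j(p)$ be the one containing $p$. If $p$ has position $i\in\{0,\dots,n_j-1\}$ in $I_j(p)$, set
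$$T_j(p)=\min\{i,n_j-i\},\qquad r_j(p)=\begin{cases}1,&i<n_j/2,\\-1,&i\ge n_j/2.\end{cases}$$
Thus $T_j$ is a tent with increments $r_j$. It starts at zero and returns to zero one step after the interval ends.

Let $\Omega$ be the set of pairs $(p,\sigma)$ with $\sigma\in\{\pm1\}^{\{0,\dots,L-1\}}$. On $\Omega$, define the height, the slopes and the associated image by
$$\varphi=\epsilon\sum_{j<L}\sigma_jT_j(p),\qquad d_j=\epsilon\sum_{i<j}\sigma_ir_i(p),\qquad Z=U_p(\varphi).$$
Note that $|\varphi|\le\frac23\epsilon n\le n/4$.

A probability measure $\mu$ on $\Omega$ with full support is *admissible* if

- $p$ is uniformly distributed, and
- for each $j$, the conditional law of $(\sigma_0,\dots,\sigma_j)$ given $p$ depends on $p$ only through $I_j(p)$.

The uniform measure $\mu_0$ is admissible. Put
$$P(\mu)=\mathbb E_\mu Z,\qquad H(\mu)=\mathbb E_\mu\log(d\mu/d\mu_0)\ge0.$$

A *node* $v$ of level $j$ is an event that specifies $I_j(p)$ and $\sigma_0,\dots,\sigma_{j-1}$. The slope $d_j$ is constant on $v$, and we call its value $d_v$. The node is *good* if $|d_v|\le2$. For an admissible $\mu$, define
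$$\bar\sigma_v=\mathbb E[\sigma_j\mid v],\qquad\omega_v=\mu(v)(1-\bar\sigma_v^2),$$
$$W_v=\tfrac12\big(\mathbb E[Z\mid v,\sigma_j=1]-\mathbb E[Z\mid v,\sigma_j=-1]\big).$$

**Lemma 2.** Let $\mu$ be admissible.

1. $\|P(\mu)\|_{TV}\le3$.
2. Every good node satisfies $\|W_v\|_{TV}\le4$ and $\|W_v\|_2^2\ge\epsilon/96$.
3. If $H(\mu)\le L/8$, then $\sum_{v\text{ good}}\omega_v\ge L/2$.

*Proof.* Given $I_j(p)$ and $\sigma_0,\dots,\sigma_j$, the site $p$ is uniform on $I_j(p)$, so $r_j(p)$ has conditional mean zero. The slopes therefore form a martingale with increments $\pm\epsilon$. For a node $v$ of level $j$, this gives
$$\mathbb Ed_j^2\le1,\qquad\mathbb Ed_L^2=1,\qquad\mathbb E\big[|d_L|\mid v,\sigma_j\big]\le|d_v|+1. \tag{7}$$

We can realize $\mu$ at all sites simultaneously. Assign a sign to every interval, from coarse to fine, using the mean $\bar\sigma_v$ of the node determined by the signs already drawn above it. This produces a random height function on the sites, and its increment from $p$ to the next site is $d_L$.

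1. The image $P(\mu)$ is the expectation of $(n/N^2)\sum_pU_p(\varphi(p))$. By (6), its vertical variation is at most $2$. By (6) and (7), its horizontal variation is at most $\mathbb E|d_L|\le1$.

2. Let $I$ be the interval of $v$. Draw height functions $\varphi^\pm$ on $I$, conditioned on $v$ and on $\sigma_j=\pm1$. Then
$$2n_jW_v=\mathbb E\sum_{p\in I}\big(U_p(\varphi^+(p))-U_p(\varphi^-(p))\big).$$
The two heights agree at the first site of $I$, and they agree again one increment after the last site. So the ends of $I$ contribute nothing beyond the increments. By (6) and (7), the total variation of $2n_jW_v$ is at most $n_j(2+2(|d_v|+1))\le8n_j$.

For the lower bound, note that at least $n_j/2$ sites of $I$ have $T_j(p)\ge n_j/4$. The finer tents sum to at most $n_j/6$. At each such site, therefore,
$$\varphi^+\ge a+\epsilon n_j/12,\qquad\varphi^-\le a-\epsilon n_j/12,$$
where $a=\epsilon\sum_{i<j}\sigma_iT_i(p)$ is determined by $v$ and $p$. Since $\epsilon n_j\ge24$, at least $\epsilon n_j/6-2\ge\epsilon n_j/12$ pixels of the site have value exactly $1$ in $2n_jW_v$. Hence $\|2n_jW_v\|_2^2\ge\epsilon n_j^2/24$.

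3. We have $\sum_v\mu(v)=L$. By (7) and Chebyshev's inequality, the nodes that are not good contribute at most $L/4$ to this sum. The chain rule for relative entropy and Pinsker's inequality give $\sum_v\mu(v)\bar\sigma_v^2\le2H(\mu)\le L/4$. ∎

The next lemma shows that the images $W_v$ can be added to $P(\mu)$ exactly, at a quadratic cost in entropy.

**Lemma 3.** Let $\mu$ be admissible. For real numbers $\xi_v$, put
$$z=\sum_v\omega_v\xi_vW_v,\qquad V=\sum_v\omega_v\xi_v^2 .$$
Then $\|z\|_2\le(n/N)\sqrt V$. If all $|\xi_v|\le1/(4L)$, there are admissible measures $\mu^\pm$ with
$$P(\mu^\pm)=P(\mu)\pm z,\qquad\tfrac12\big(H(\mu^+)+H(\mu^-)\big)\le H(\mu)+V.$$

*Proof.* Let $M=\sum_v\xi_v1_v(\sigma_{j(v)}-\bar\sigma_v)$, where $j(v)$ is the level of $v$. Given $p$, the contributions of successive levels to $M$ are martingale differences. Hence $\mathbb EM^2=V$. Direct computation gives $\mathbb E[1_v(\sigma_{j(v)}-\bar\sigma_v)Z]=\omega_vW_v$, so $z=\mathbb E[MZ]$.

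On the site $p$, each of the $n$ entries of $z$ is at most $(n/N^2)\,\mathbb E[|M|\mid p]$ in absolute value. Squaring and summing over the sites gives $\|z\|_2^2\le(n/N)^2V$.

Now suppose that $|\xi_v|\le1/(4L)$. Each point of $\Omega$ lies in $L$ nodes, so $|M|\le1/2$. Put $d\mu^\pm=(1\pm M)\,d\mu$.

Since $\mathbb E[M\mid p]=0$, the site remains uniform. The conditional law of $(\sigma_0,\dots,\sigma_j)$ given $p$ is multiplied by $1\pm M_{\le j}$, where $M_{\le j}$ keeps the levels up to $j$. This factor depends on $p$ only through $I_j(p)$. Thus $\mu^\pm$ are admissible, and $P(\mu^\pm)=P(\mu)\pm z$. Finally,
$$\tfrac12\sum_\pm H(\mu^\pm)=H(\mu)+\tfrac12\sum_\pm\mathbb E\big[(1\pm M)\log(1\pm M)\big]\le H(\mu)+\mathbb EM^2,$$
because $(1+a)\log(1+a)\le a+a^2$. ∎

### 6.2 Hiding one triangle

Put $k=\lceil m/L^2\rceil$ and $t=2m/L$. Since $m\ge L^2$, we have $k\le2m/L^2$.

**Lemma 4.** Let $\mu$ be admissible with $H(\mu)\le L/8$. There are a good node $v$ and numbers $\xi_{v'}$ with $|\xi_{v'}|\le k/(4L)$ such that the quantities of Lemma 3 satisfy
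$$V\le t,\qquad\|W_v-z\|_2\ge\frac{\sqrt\epsilon}{11},\qquad\|\Phi(W_v-z)\|_2\le\frac{\sqrt\epsilon}{50K}.$$

*Proof.* All sums in this proof run over good nodes. We first choose $v$ and the coefficients, and then discard the coefficients that are too large.

*Part 1.* Define
$$\Sigma=\sum_v\omega_v(\Phi W_v)(\Phi W_v)^T,\qquad\rho=\frac{\epsilon}{10^4K^2t}.$$
Then
$$\sum_v\omega_v\big\langle\Phi W_v,(\Sigma+\rho\,\mathrm{Id})^{-1}\Phi W_v\big\rangle=\operatorname{tr}\big(\Sigma(\Sigma+\rho\,\mathrm{Id})^{-1}\big)\le m .$$
By Lemma 2(3), the inner product is at most $t$ for some good node $v$. Fix this node, and put
$$u=(\Sigma+\rho\,\mathrm{Id})^{-1}\Phi W_v,\qquad\zeta_{v'}=\langle u,\Phi W_{v'}\rangle .$$
The choice of $v$ means that $u^T\Sigma u+\rho\|u\|_2^2\le t$. Therefore
$$\sum_{v'}\omega_{v'}\zeta_{v'}^2\le t,\qquad\|\rho u\|_2\le\frac{\sqrt\epsilon}{100K},\qquad\|u\|_2\le\sqrt{t/\rho}=200KmL^{-3/4}. \tag{8}$$

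*Part 2.* Let $\tau=k/(4L)$, and let $\mathcal E$ be the set of good nodes with $|\zeta_{v'}|>\tau$. Put $\xi_{v'}=\zeta_{v'}$ on the other good nodes, and $\xi_{v'}=0$ everywhere else. Define
$$z'=\sum_{\mathcal E}\omega_{v'}\zeta_{v'}W_{v'},\qquad e=\sum_{\mathcal E}\omega_{v'}|\zeta_{v'}|,\qquad\alpha=\frac nN\sqrt t .$$
By (8) and Lemma 3, we have $V\le t$, $\|z\|_2\le\alpha$ and $\|z'\|_2\le\alpha$. By Lemma 2(2), $\|z'\|_{TV}\le4e$. Assumption 1 now gives
$$\tau e\le\sum_{\mathcal E}\omega_{v'}\zeta_{v'}^2=\langle u,\Phi z'\rangle\le\|u\|_2(\alpha+4\theta e).$$
Since $\tau\ge m/(4L^3)$, (8) implies that for large $\Lambda$,
$$\frac{8\theta\|u\|_2}{\tau}\le6400\,KL^{9/4}\theta\le6400\,\Lambda^{-3/4}\le1 .$$
It follows that $\tau e\le2\|u\|_2\alpha$, and then that $4\theta e\le\alpha$. Using Assumption 1 once more, $\|\Phi z'\|_2\le2\alpha$.

The number $\alpha\le\sqrt2(N^2/m)^{-1/4}$ is exponentially small in $\Lambda$, so $\alpha\le\sqrt\epsilon/(200K)$. Because $\Sigma u=\Phi(z+z')$, we have
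$$\Phi(W_v-z)=\rho u+\Phi z',$$
and the norm of this vector is at most $\sqrt\epsilon/(50K)$. Finally,
$$\|W_v-z\|_2\ge\sqrt{\epsilon/96}-\sqrt\epsilon/200\ge\sqrt\epsilon/11.\qquad∎$$

### 6.3 Conclusion

Suppose that Condition 1 holds with
$$\gamma=\frac{L^{3/4}}{1300\sqrt m}.$$
We derive a contradiction. Since the condition only weakens as $\gamma$ grows, this proves the theorem.

A *state* is a pair $(\mu,f)$, where $\mu$ is admissible and $\|f\|_{TV}\le4$. Associate with it
$$h=f-P(\mu)+P(\mu_0),\qquad J=\|h\|_2^2-2K^2\|\Phi h\|_2^2-\kappa H(\mu),\qquad\kappa=\frac{1600\gamma^2}{L}.$$
Lemma 2(1) gives $\|h\|_{TV}\le10$. By (4), every state therefore satisfies
$$J+\kappa H(\mu)\le200\gamma^2. \tag{9}$$
In particular, $J\ge0$ forces $H(\mu)\le L/8$.

Start from $(\mu_0,0)$, where $J=0$, and make $k$ steps of the following kind. At a state with $J\ge0$, take $v$, $\xi$ and $z$ from Lemma 4. Apply Lemma 3 to the coefficients $\xi/k$ to obtain $\mu^\pm$, and put $f^\pm=f\pm W_v/k$. Each step increases $\|f\|_{TV}$ by at most $4/k$, so both $(\mu^\pm,f^\pm)$ are states throughout the $k$ steps. They satisfy
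$$h^\pm=h\pm(W_v-z)/k .$$

When we average over the two signs, the cross terms cancel. Since $\kappa t=3200\,\epsilon/1300^2\le\epsilon/500$, we obtain
$$\frac{J^++J^-}{2}\ge J+\frac1{k^2}\Big(\frac{\epsilon}{121}-\frac{\epsilon}{1250}-\frac{\epsilon}{500}\Big)\ge J+\frac{\epsilon}{200k^2}.$$
Move to the state with the larger value of $J$. After $k$ steps,
$$J\ge\frac{\epsilon}{200k}\ge\frac{L^{3/2}}{400m}>\frac{L^{3/2}}{8450m}=200\gamma^2,$$
which contradicts (9). Since $L\ge c\Lambda$, the first claim of the theorem follows. The claim about decoders follows from Proposition 1(2). ∎

## 7 Proof of Theorem 2

We first show that white noise is the divergence of a bounded flow, up to a small remainder.

**Lemma 5.** Let $200\le m\le N^2$, and let $g$ be an image with independent standard normal entries. Then $g=\nabla^Ty+r$, where
$$\|y\|_\infty\le\lambda:=C\Lambda_m^{3/4},\qquad\mathbb E\|r\|_2^2\le m/100 .$$

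*Proof.* Let $n$ be the least power of two with $(N/n)^2\le m/200$. Then $2\le n\le N$ and $\log(2n)\le C\Lambda_m$. Cut the grid into $n\times n$ blocks. For each block $Q$, put
$$X_Q=\sup\{\langle g-\bar g_Q,h\rangle_Q:\|h\|_{TV(Q)}\le1\}.$$
By linear programming duality, $g-\bar g_Q$ equals $\nabla^Ty_Q$ on $Q$, for a flow $y_Q$ on the inner edges of $Q$ with $\|y_Q\|_\infty=X_Q$.

Let $Y$ be the maximum of $|\sum_{i\in S}g_i|/|\partial S|$ over nonempty $S\subset Q$. Since $|S|/|\partial S|\le n/4$, Lemma 1 gives
$$X_Q\le9\big(Y+n|\bar g_Q|/4\big),$$
where $n\bar g_Q$ is standard normal.

Boundaries add over connected components, so $Y$ is attained on a connected set. Choose a pixel of that set and a sign, and extend $g$ to $\mathbb Z^2$. This bounds $Y$ by a maximum of $2n^2$ variables, each distributed as $Y_n$ and each $\frac14$-Lipschitz in $g$. Theorem A and Gaussian concentration give $\mathbb EX_Q\le C\log^{3/4}(2n)$.

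By Lemma 1, $X_Q$ is $\frac94$-Lipschitz in $g$. A large enough constant in $\lambda$ therefore ensures that $\mathbb P(X_Q>\lambda)\le(2n)^{-4}$.

Use $y_Q$ on the blocks with $X_Q\le\lambda$, and zero on all other edges. On $Q$, the remainder is $r=\bar g_Q+1_{\{X_Q>\lambda\}}(g-\bar g_Q)$. By the Cauchy–Schwarz inequality, its expected squared norm on $Q$ is at most
$$1+\big(3n^4(2n)^{-4}\big)^{1/2}\le2 .$$
There are at most $m/200$ blocks. ∎

*Proof of Theorem 2.* Let $\mathcal T=\{h:\|h\|_2=1,\ \|h\|_{TV}\le\sqrt m/(10\lambda)\}$. By Lemma 5,
$$w(\mathcal T):=\mathbb E\sup_{h\in\mathcal T}\langle g,h\rangle\le\sqrt m/5 .$$
Gordon's theorem [9; 10, Theorem 9.21] states that, with probability at least $1-e^{-a^2/2}$,
$$\sqrt m\,\inf_{h\in\mathcal T}\|\Phi h\|_2\ge\frac{m}{\sqrt{m+1}}-w(\mathcal T)-a .$$
Taking $a=\sqrt m/4$ gives $\|\Phi h\|_2\ge1/2$ on $\mathcal T$. Unit vectors outside $\mathcal T$ have $\|h\|_{TV}>\sqrt m/(10\lambda)$. Thus (4) holds with $K=2$ and $\gamma=10\lambda/\sqrt m$.

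Part 1 now follows from Proposition 1(3), since $\Lambda_m\le\Lambda_s$.

For part 2, let $B$ be the Gaussian matrix applied to the gradient. When $m\ge Cs\Lambda_s$, it has the robust null space property with probability at least $1-Ce^{-cm}$ [10, Theorems 6.13 and 9.2]. That is, for an absolute constant $\rho_0<1$, all $z$ and all $|I|\le s$,
$$\|z_I\|_1\le\rho_0\|z_{I^c}\|_1+C\sqrt s\,\|Bz\|_2 .$$
Apply this to $z=\nabla h$, where $h=\hat x-x^*$. Combined with (5), it yields $\|h\|_{TV}\le C(E_s(x^*)+\sqrt s\,\delta)$. Then (4) gives
$$\|h\|_2\le C\gamma\sqrt s\,\Big(\frac{E_s(x^*)}{\sqrt s}+\delta\Big)+4\delta.\qquad∎$$

*Proof of Corollary 1.* In the stated range, $\Lambda_s/2\le\Lambda_m\le\Lambda_s$ and $m\ge\Lambda_m^2$.

If $F>\Lambda_s$, the lower bound is trivial. Otherwise $F\le\Lambda_m^2/2$, and Theorem 1 gives $F/\sqrt s\ge c\Lambda_m^{3/4}/\sqrt m$. A matrix with fewer than $Cs\Lambda_s$ rows can be padded with zero rows. This preserves Assumption 1 and the loss factor, so such a matrix cannot have a bounded loss factor either.

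For the upper bound, use Theorem 2(2) with $\lfloor m/2\rfloor$ rows in each block, and rescale according to Proposition 2. ∎

## 8 Proof of Theorem 3

Suppose that $x^*$ solves (2) with $w=0$ and $\delta=0$. The optimality conditions supply a dual certificate, as in [1]:
$$\nabla^Ty=\Phi^T\beta,\qquad\|y\|_\infty\le1,\qquad\langle\beta,\Phi x^*\rangle=\|x^*\|_{TV}. \tag{10}$$
We show that the first two requirements force $\beta$ to be too short for the third.

The hypotheses give $\Lambda_m\ge\Lambda_s/2$, so $\Lambda_m$ is large. Let $n$ be the largest power of two with $M:=(N/n)^2\ge m$, and cut the grid into $M$ blocks of side $n$. Let $\mathcal T$ consist of the images
$$\frac1M\sum_Q\frac{1_{S_Q}}{|\partial S_Q|},\qquad\emptyset\ne S_Q\subset Q .$$
Each of them has total variation at most $1$ and $\ell_2$ norm at most $1/(4\sqrt M)$.

Define the seminorm $\nu(a)=\max_{h\in\mathcal T}|\langle a,h\rangle|$. Applying Theorem A in each block shows that
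$$\bar\nu:=\mathbb E\nu(g)\ge c\Lambda_m^{3/4}\ge3 .$$

For a fixed unit vector $\beta$, the image $\sqrt m\,\Phi^T\beta$ is distributed as $g$. By Gaussian concentration, $\nu(\sqrt m\,\Phi^T\beta)$ lies in $[\frac34\bar\nu,\frac54\bar\nu]$, except with probability $2e^{-\bar\nu^2M/2}\le2e^{-4m}$.

Take a union bound over a $\frac14$-net of the sphere with at most $9^m$ points. With probability at least $1-2e^{-m}$, the maximum of $\nu(\sqrt m\,\Phi^T\beta)$ over the sphere is then at most $\frac53\bar\nu$. Its minimum is at least $\frac34\bar\nu-\frac5{12}\bar\nu=\frac13\bar\nu$. Also, $\|\Phi x^*\|_2\le2\|x^*\|_2$ except with probability $e^{-m/2}$.

On these events, (10) gives $\nu(\Phi^T\beta)=\nu(\nabla^Ty)\le1$, and hence $\|\beta\|_2\le3\sqrt m/\bar\nu$. Therefore
$$\sqrt s\,\|x^*\|_2\le\|x^*\|_{TV}\le\frac{6\sqrt m}{\bar\nu}\|x^*\|_2 .$$
This says that $m\ge s\bar\nu^2/36\ge c's\Lambda_s^{3/2}$ for an absolute constant $c'>0$. It contradicts the hypothesis when $c<c'$. ∎
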